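\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{No universal locally finite group outside the strong limits of countable cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that if $\mu,\lambda$ are regular and $\mu^+<\lambda<2^\mu$, then no group of cardinality $\lambda$ contains a copy of every locally finite group of cardinality $\lambda$. We derive this conclusion from the necessary condition $\lambda<2^{<\lambda}$ alone when $\lambda$ is singular, or $\aleph_1$, or the successor of a singular cardinal from a wide class. If the containing group is a torsion group, the conclusion holds for every uncountable $\lambda$ that is not a strong limit of countable cofinality. Above a strongly compact cardinal this determines exactly where universal locally finite groups exist.
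\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction

\noindent\S1\quad Reading a function at a closure point
\begin{quote}
[We build groups from linear maps and show that finitely many values of an embedding determine many others. This handles $\aleph_1$ and recovers the known regular case.]
\end{quote}

\noindent\S2\quad Singular cardinals
\begin{quote}
[Many embeddings are combined in one ring. No pcf hypothesis is needed.]
\end{quote}

\noindent\S3\quad Successors of singulars: torsion groups
\begin{quote}
[A torsion group lets us read one bit at each closure point of countable cofinality. This completes the theorem on locally finite groups.]
\end{quote}

\noindent\S4\quad Successors of singulars: arbitrary groups
\begin{quote}
[Universality yields a bounding principle, which we show implies $2^\mu=\mu^+$ in two cases.]
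\end{quote}

\section{Introduction}

\subsection{Background and open questions}\

Call a group of infinite cardinality $\lambda$ \emph{lf-universal} if every locally finite group of cardinality at most $\lambda$ embeds into it. If $\aleph_0<\lambda=2^{<\lambda}$, there is even a universal group of cardinality $\lambda$ \cite{MV}. Kojman and Shelah \cite{KS} used club guessing to rule out universal linear orders in many of the other cardinals. Through the olive property, Shelah \cite{Sh16} obtained the counterpart for groups:
\begin{enumerate}
\item[$(\dagger)$] if $\mu,\lambda$ are regular and $\mu^+<\lambda<2^\mu$, then no group of cardinality $\lambda$ is lf-universal.
\end{enumerate}
His argument reaches singular $\lambda$ under a pcf hypothesis, and $\lambda=\mu^+$ under a club guessing hypothesis. For a suitably chosen first order theory he later settled all singular cardinals \cite{Sh20}.

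\begin{question}\label{q1}
Does $(\dagger)$ extend, without such hypotheses, to singular $\lambda$ and to $\lambda=\mu^+$?
\end{question}

One may also require the large group to be locally finite. Grossberg and Shelah \cite{GS} showed that there is no universal locally finite group of cardinality $\lambda=\lambda^{\aleph_0}$. They also showed that there is one if $\lambda$ is a strong limit of cofinality $\aleph_0$ above a strongly compact cardinal. The following is asked in \cite{Sh16} and again in \cite[Problem 0.1]{Sh23}.

\begin{question}\label{q2}
Can there be a universal locally finite group in $\aleph_1$, in $\beth_\omega^+$, or in other cardinals $\lambda<\lambda^{\aleph_0}$?
\end{question}

\subsection{What is proved}\

All results are theorems of ZFC.

\begin{theorem}\label{A}
Let $\lambda$ be an uncountable cardinal that is not a strong limit of cofinality $\aleph_0$. Then no torsion group of cardinality $\lambda$ is lf-universal. In particular, there is no universal locally finite group and no universal torsion group of cardinality $\lambda$.
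\end{theorem}

\begin{theorem}\label{B}
Let $\aleph_0<\lambda<2^{<\lambda}$. No group of cardinality $\lambda$ is lf-universal in each of these cases:
\begin{enumerate}
\item[(a)] $\lambda=\aleph_1$;
\item[(b)] $\lambda$ is regular and $\mu^+<\lambda<2^\mu$ for some $\mu$;
\item[(c)] $\lambda$ is singular;
\item[(d)] $\lambda=\mu^+$, where $\mu$ is singular and $\mu<\aleph_\mu$;
\item[(e)] $\lambda=\mu^+$, where $\mu>\cf(\mu)>\aleph_0$, and either $\mu$ is not a limit of weakly inaccessible cardinals or $\lambda$ has a non-reflecting stationary subset.
\end{enumerate}
\end{theorem}

Case (b) is essentially $(\dagger)$. We reprove it because we also need it for singular $\mu$. With the existence results quoted above we get:

\begin{conclusion}
1) Above a strongly compact cardinal, there is a universal locally finite group of cardinality $\lambda$ if and only if $\lambda$ is a strong limit of cofinality $\aleph_0$.

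2) Let $\lambda$ be an uncountable limit cardinal, or a successor of the form in (d) or (e). There is a universal group of cardinality $\lambda$ if and only if $\lambda=2^{<\lambda}$.
\end{conclusion}

\begin{discussion}
1) For locally finite groups we do not decide the strong limits of countable cofinality that lie above no strongly compact cardinal. For arbitrary groups, Theorem \ref{B} falls short of a full answer to Question \ref{q1}. It leaves the cardinals $\lambda=\mu^+$ with $2^{<\mu}\le\lambda<2^\mu$, where $\mu$ is regular and uncountable, or singular and not covered by (d) or (e).

2) Several ingredients come from earlier work. The alternation between two embeddings in Claim \ref{read} adapts the olive argument of \cite{Sh16}. Claim \ref{ring} is a form of the known coordinatization of groups with Steinberg relations; compare \cite{Shi}. Strong colourings are used to generate locally finite groups in the indecomposability results described in \cite[\S1]{Sh23}. The even and odd shifts in Claim \ref{trace} are the failure of amalgamation from \cite{GSW}, which follows \cite{GS}. Claim \ref{lists} uses the dropping and filling method of club guessing from \cite{Shg,ES}.
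\end{discussion}

\subsection{Preliminaries}

\begin{notation}
1) Vector spaces are over $\F=\F_2$, and linear maps act on the right. We write $V^{(J)}$ for a direct sum of copies of $V$ and $V^J$ for a product. In a group, $[a,b]=a^{-1}b^{-1}ab$, so
\[ [ab,c]=[a,c]^b[b,c],\qquad [a,bc]=[a,c][a,b]^c. \]

2) For each limit ordinal $\gamma$ fix a club $C_\gamma\subseteq\gamma$ of order type $\cf(\gamma)$, and put $C_{\alpha+1}=\{\alpha\}$ and $C_0=\emptyset$. If $\cf(\gamma)=\aleph_0$ and $\alpha<\gamma$, let $k(\alpha,\gamma)=|C_\gamma\cap\alpha|$.

3) For a set $C$ of ordinals, $C(j)$ is its $j$-th element, $\acc(C)$ is the set of its limit points, and $d_C(\alpha)=\sup(C\cap(\alpha+1))$. Also $S^\lambda_\theta=\{\delta<\lambda:\cf(\delta)=\theta\}$.

4) A set $D\subseteq\lambda$ is \emph{discrete} if it is bounded and $\gamma^-:=\sup(D\cap\gamma)<\gamma$ for all $\gamma\in D$. The intervals $[\gamma^-,\gamma)$ are then pairwise disjoint.

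5) $\theta\nrightarrow[\theta]^2_\theta$ means that some $c_\theta:[\theta]^2\to\theta$ takes every value on the pairs from each unbounded subset of $\theta$.
\end{notation}

\begin{fact}\label{facts}
1) \cite[Proposition 1.4]{GSW} If $\lambda=\lambda^{\aleph_0}$, no torsion group of cardinality $\lambda$ is lf-universal.

2) \cite{To} We have $\theta\nrightarrow[\theta]^2_\theta$ when $\theta$ is the successor of a regular cardinal. If $\nu$ is singular and the relation holds for all large regular $\theta<\nu$, then it holds for $\nu^+$ (see \cite{Ei}). Hence, if $\mu$ is singular and not a limit of weakly inaccessibles, it holds for all large regular $\theta<\mu$.

3) \cite[Chapter III]{Shg} If $\theta,\rho$ are regular and $\theta^+<\rho$, there are clubs $C^*_\delta\subseteq\delta$ of order type $\theta$, for $\delta\in S^\rho_\theta$, such that every club of $\rho$ includes one of them.

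4) \cite[Theorem 1.4]{Sh98} If $\mu$ is a strong limit, $\cf(\mu)=\aleph_0<\mu$ and $2^\mu>\mu^+$, there are increasing regular $\tau_n$ with limit $\mu$ such that any $\mu^+$ members of $\prod_n\tau_n$ have a strict upper bound modulo finite sets.

5) \cite{Shg,AM} Let $\mathfrak a$ be a set of regular cardinals with $|\mathfrak a|<\min\mathfrak a$ and singular supremum $\mu$. There is $\mathfrak b\subseteq\mathfrak a$ (the pcf generator for $\mu^+$) such that $\prod\mathfrak b$ has a pointwise cofinal subset of size at most $\mu^+$, and any $\mu^+$ members of $\prod(\mathfrak a\setminus\mathfrak b)$ have a strict upper bound modulo bounded subsets of $\mu$.
\end{fact}

\section{Reading a function at a closure point}

In this section $\lambda$ is regular and uncountable, and $H$ is a group with universe $\lambda$.

\subsection{Diagrams and frames}

\begin{definition}
A \emph{diagram} consists of finitely many vector spaces, its \emph{sorts}, and a set of linear maps, its \emph{arrows}. Each arrow goes from a sort to a different sort, and is extended by zero to the direct sum of the sorts. The \emph{group of the diagram} is generated by the involutions $1+x$, for $x$ an arrow.
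\end{definition}

If $h$ embeds this group into $H$, we write $h(x)$ for $h(1+x)$. Direct computation gives three rules:
\begin{itemize}
\item $h(x+y)=h(x)h(y)$ if $x,y$ have the same source and target;
\item $h(xy)=[h(x),h(y)]$ if $x:A\to B$, $y:B\to C$ and $A\ne C$;
\item $h(x)$ and $h(y)$ commute if $xy=yx=0$.
\end{itemize}
So we may treat such sums and composites as arrows too.

\begin{claim}\label{lf}
Suppose that every cycle of arrows passes through a sort $P$, and that all composites from $P$ to $P$ lie in a locally finite ring. Then the group of the diagram is locally finite. This includes diagrams without cycles.
\end{claim}

\begin{proof}
Fix finitely many arrows. They form only finitely many paths that do not visit $P$ at an intermediate step; call these short. The short paths from $P$ to $P$ generate a finite unital ring $F$. Every composite is short or has the form $xfy$ with $x,y$ short and $f\in F$. So the arrows generate a finite ring.
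\end{proof}

\begin{definition}
Let $\langle\bar x_\alpha:\alpha<\lambda\rangle$ be tuples from $H$ of a fixed finite length. A limit ordinal $\gamma<\lambda$ is \emph{reflecting} for this sequence if:
\begin{enumerate}
\item[(a)] $\gamma$ is a subgroup of $H$ containing $\bar x_\alpha$ for all $\alpha<\gamma$;
\item[(b)] if $\delta\ge\gamma$ and $\bar x_\delta$ satisfies a finite system of equations with parameters below $\gamma$, then so does $\bar x_\alpha$ for unboundedly many $\alpha<\gamma$.
\end{enumerate}
\end{definition}

The reflecting ordinals include a club. Indeed, each system defines a set of indices $\alpha$. For club many $\gamma$ and all systems with parameters below $\gamma$, this set is either included in $\gamma$ or unbounded in $\gamma$.

\begin{definition}
1) A \emph{frame} over distinct sorts $I,V$ consists of two more sorts $P,P'$, both copies of $I^{(\lambda)}$, and the following arrows for $\alpha<\lambda$:
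\begin{itemize}
\item the inclusion $t_\alpha:I\to P$ of the $\alpha$-th summand;
\item the projections $p_{<\alpha},p_{\ge\alpha}:P\to P'$ onto the indicated summands.
\end{itemize}
Put $p=p_{\ge0}$ and $\bar t_\alpha=(t_\alpha,p_{<\alpha},p_{\ge\alpha})$. Given an embedding $h$, ``reflecting'' refers to $\langle h(\bar t_\alpha):\alpha<\lambda\rangle$.

2) For $w:\lambda\to\Hom(I,V)$, let $\hat w:P'\to V$ be $w(\alpha)$ on the $\alpha$-th summand. Thus $t_\alpha p\hat w=w(\alpha)$. For $c\in\Hom(I,V)$, the map $\hat c$ comes from the constant function.

3) If $D$ is discrete and $f:D\to\Hom(I,V)$, the \emph{step function} of $f$ equals $f(\gamma)$ on $[\gamma^-,\gamma)$ for $\gamma\in D$, and is zero elsewhere.
\end{definition}

\begin{claim}\label{read}
For $\ell=1,2$ let $h_\ell$ embed the group of a diagram with a frame into $H$, and let $\hat w_\ell$ be an arrow of that diagram. Assume:
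\begin{enumerate}
\item[(a)] $\gamma\le\delta$, and $\gamma$ is reflecting for both embeddings;
\item[(b)] $h_1(\bar t_\delta)=h_2(\bar t_\delta)$ and $h_1(\hat w_1)=h_2(\hat w_2)$;
\item[(c)] $w_\ell$ is constantly $c_\ell$ on $[\beta,\gamma)$, where $\beta<\gamma$;
\item[(d)] $\hat c_2$ is an arrow and $h_2(\hat c_2)<\gamma$.
\end{enumerate}
Then $h_1(c_1)=h_2(c_2)<\gamma$.
\end{claim}

\begin{proof}
As $p=p_{<\delta}+p_{\ge\delta}$, we have $h_1(p)=h_2(p)$. As $c_2=t_0p\hat c_2$, the elements $h_2(p\hat c_2)$ and $h_2(c_2)$ are below $\gamma$.

The element $h_1(t_\delta)=h_2(t_\delta)$ commutes with $h_2(p_{<\beta})$ and $h_2(\hat c_2)$, and its commutator with $h_2(p\hat c_2)$ is $h_2(c_2)$. By reflection for $h_1$, choose $\alpha\in[\beta,\gamma)$ such that $t=h_1(t_\alpha)$ has the same three properties.

Now $t<\gamma$, and $t$ commutes with $h_1(p_{\ge\delta})=h_2(p_{\ge\delta})$. By reflection for $h_2$, choose $\alpha'\in(\alpha,\gamma)$ such that $t$ commutes with $h_2(p_{\ge\alpha'})$.

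The function $z=w_2+c_2$ vanishes on $[\beta,\alpha')$, so $p\hat z=p_{<\beta}\hat z+p_{\ge\alpha'}\hat z$. Since $t$ commutes with $h_2(\hat z)=h_1(\hat w_1)h_2(\hat c_2)$, it commutes with $h_2(p\hat z)$. Therefore
\[
h_1(c_1)=[t,h_1(p\hat w_1)]=[t,h_2(p\hat z)h_2(p\hat c_2)]=[t,h_2(p\hat c_2)]=h_2(c_2).\qedhere
\]
\end{proof}

\begin{conclusion}\label{decode}
There is a family $\mathcal Q$ of at most $\lambda$ functions from $\lambda$ to $H$, depending only on $H$, with the following property. Let $h$ embed the group of a diagram with a frame into $H$, let $\hat w$ be an arrow, and let $\delta<\lambda$. Then some $Q\in\mathcal Q$ satisfies $Q(\gamma)=h(c)<\gamma$ whenever $\gamma\le\delta$ is reflecting, $w$ is eventually $c$ below $\gamma$, and $\hat c$ is an arrow with $h(\hat c)<\gamma$.
\end{conclusion}

\begin{proof}
By Claim \ref{read}, $h(c)$ is determined by $\gamma$ and $(\delta,h(\bar t_\delta),h(\hat w))$. Take one function for each value of this tuple.
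\end{proof}

\subsection{First applications}

\begin{proof}[Proof of Theorem \ref{B}(a)]
Suppose $H$ is lf-universal and $\lambda=\aleph_1<2^{\aleph_0}$. Take sorts $U=\F$, $I=\F^\omega$, $V=\F$, and a frame over $I,V$. Let $c_n:I\to V$ be the $n$-th coordinate. Let $S_k:I\to I$ send $(x_0,x_1,\dots)$ to $(x_1,\dots,x_k,0,0,\dots)$. For limit $\delta<\omega_1$, let $b_\delta:P'\to I$ be $S_{k(\alpha,\delta)}$ on the $\alpha$-th summand if $\alpha<\delta$, and zero on the other summands.

For $r\in\F^\omega$, viewed as a map $U\to I$, let $G_r$ be the group given by the frame, $r$, and all $c_n,\hat c_n,b_\delta$. Every cycle passes through $I$, and finitely many $S_k$ generate a finite ring. So $G_r$ is locally finite. Choose an embedding $h_r:G_r\to H$ and a reflecting $\delta_r$.

There are $r\ne r'$ with $\delta_r=\delta_{r'}=\delta$ such that $h_r(r)=h_{r'}(r')$ and the two embeddings agree on $\bar t_\delta,b_\delta,c_0$. If they agree on $c_n$, they agree on $b_\delta c_n$. This arrow is $\hat w$ for a function $w$ that is eventually $c_{n+1}$ below $\delta$, because $S_kc_n=c_{n+1}$ for $k>n$. By Claim \ref{read} with $\gamma=\delta$, they agree on $c_{n+1}$, provided $h_{r'}(\hat c_{n+1})<\delta$. We ensure this by choosing each $\delta_r$ above all $h_r(\hat c_n)$.

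So they agree on every $c_n$. But $h_r(r)$ commutes with $h_r(c_n)$ exactly when $r(n)=0$. Hence $r=r'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
First,
\begin{enumerate}
\item[$(*)$] there is $\mathcal D\subseteq[\lambda]^\mu$ of size $\lambda$ such that every club includes a member of $\mathcal D$.
\end{enumerate}
[Why? If $\mu^{++}<\lambda$, use Fact \ref{facts}(3) with $\theta=\mu^+$. Let $\lambda=\mu^{++}$, and let $\mathcal U$ be cofinal in $[\lambda]^\mu$ of size $\lambda$. If $(*)$ fails, choose decreasing clubs $E_\xi$, $\xi<\mu^+$, such that $E_{\xi+1}$ includes no set $d_{E_\xi}[u]\setminus\{0\}$ of size $\mu$ with $u\in\mathcal U$. Take $u\in\mathcal U$ containing $\mu$ points of $\bigcap_\xi E_\xi$. Each $d_{E_\xi}(\alpha)$ is non-increasing in $\xi$. So $d_{E_\xi}[u]=d_{E_{\xi+1}}[u]$ for some $\xi$, a contradiction.]

By shrinking, assume each $D\in\mathcal D$ is discrete of order type $\mu$. Take a frame over two copies of $\F$. For $X\subseteq\mu$ let $w_{D,X}$ be the step function whose value at $D(j)$ is $1$ if $j\in X$ and $0$ otherwise. Let $G_X$ be given by the frame, $\hat1$, and all $\hat w_{D,X}$.

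Suppose each $G_X$ has an embedding $h_X$ into $H$. Choose $D_X\in\mathcal D$ consisting of reflecting ordinals above $h_X(\hat1)$. Two different sets $X$ have the same $D=D_X$ and the same images of $\bar t_{\sup D}$ and $\hat w_{D,X}$. This contradicts Claim \ref{read} at $D(j)$, for $j$ in their symmetric difference.
\end{proof}

\section{Singular cardinals}

\subsection{Rings inside a group}\

An \emph{array} in a group $H$ is a family $y=\langle y_{ij}:i\ne j<5\rangle$ of elements of $H$. Arrays $y,z$ are \emph{compatible} if $y_{ij}$ commutes with $z_{kl}$ whenever $j\ne k$ and $i\ne l$.

\begin{claim}\label{ring}
Let $\mathcal Y$ be a set of arrays, any two of which (equal or not) are compatible. Suppose $\mathbf1\in\mathcal Y$, each $\mathbf1_{ij}$ is an involution, and
\[ [y_{ij},\mathbf1_{jk}]=y_{ik}=[\mathbf1_{ij},y_{jk}] \]
for all $y\in\mathcal Y$ and distinct $i,j,k$. Then $\mathcal Y$ extends to a set with the same properties that is an associative ring with unit $\mathbf1$ under
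\[ (y+z)_{ij}=y_{ij}z_{ij},\qquad (yz)_{ik}=[y_{ij},z_{jk}]\quad(j\ne i,k). \]
\end{claim}

\begin{proof}
We use the following identity.
\begin{enumerate}
\item[$(*)$] If $a$ commutes with $c$, and $[a,b]$ commutes with $a$ and $[b,c]$, then $[[a,b],c]=[a,[b,c]]$.
\end{enumerate}
It follows from $[a,b]^c=[a,b[b,c]]=[a,[b,c]]\,[a,b]$.

Let $R\supseteq\mathcal Y$ be maximal with the stated properties, and let $y,z,w\in R$. For distinct $i,j,k,l$, apply $(*)$ to $y_{ij},\mathbf1_{jl},z_{lk}$. It gives $[y_{il},z_{lk}]=[y_{ij},z_{jk}]$, so $yz$ is well defined.

An array $u$ compatible with $y$ and $z$ is compatible with $yz$: to compare $(yz)_{ik}$ with $u_{pq}$, take the middle index outside $\{i,k,p,q\}$. Hence products are compatible with the members of $R$ and with each other.

Now $(*)$ gives $[(yz)_{ik},w_{kl}]=[y_{ij},(zw)_{jl}]$. Taking the first or last factor to be $\mathbf1$ and using maximality, we see that $R$ is closed under products. The same equation is then associativity.

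The formulas for $[ab,c]$ and $[a,bc]$ give both distributive laws, since the conjugations in them are trivial by compatibility. With one factor equal to $\mathbf1$, they show that $y+z\in R$. Finally, $y+y=y(\mathbf1+\mathbf1)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{B}(c)}\

Let $\lambda<2^{<\lambda}$ be singular, and suppose $H$ is lf-universal of cardinality $\lambda$. Write $H$ as an increasing union of subgroups $H_i$, $i<\cf(\lambda)$, of size less than $\lambda$. Choose a regular $\theta$ with $\cf(\lambda)\le\theta<\lambda<2^\theta$. Let $\rho=\theta^{++}$, and take $\langle C^*_\delta:\delta\in S^\rho_\theta\rangle$ from Fact \ref{facts}(3).

\medskip\noindent\emph{Stage A: the groups.}
Fix $X\subseteq\theta$. Let $A_X$ be the unital ring of operators on $\F^{(\rho)}$ generated by:
\begin{itemize}
\item the projections $v_\alpha$ onto the coordinates below $\alpha$, for $\alpha<\rho$;
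\item the transpositions $s_\alpha$ of the coordinates $0$ and $\alpha$;
\item the projections $w_\delta$ onto $\bigcup_{j\in X}[C^*_\delta(j),C^*_\delta(j+1))$, for $\delta\in S^\rho_\theta$.
\end{itemize}
On $M=\F^{(\rho\times\rho)}$ put $\iota_1(a)=a\otimes1$ and $\iota_2(a)=1\otimes a$. Let $o$ be the projection onto $\{(\alpha,\alpha'):\alpha<\alpha'\}$. Let $B_X$ be generated by $\iota_1[A_X]$, $\iota_2[A_X]$ and $o$. It is locally finite: finitely many of the permutations generate a finite group, and the conjugates of finitely many diagonal operators under that group generate a finite ring.

By Fact \ref{facts}(2), choose $a^0_{\xi\zeta}\in B_X$ and $a^1_{\xi\zeta}\in\iota_1[A_X]$, for $\xi,\zeta<\lambda$, as follows. For each regular $\sigma\in[\rho,\lambda)$, the pairs from any unbounded subset of $\sigma^+$ yield all of $B_X$, respectively all of $\iota_1[A_X]$. This can be done separately on each interval $[\sigma,\sigma^+)$.

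On $M\oplus M^{(\lambda)}$ consider these operators:
\begin{itemize}
\item $a^+$, the action of $a\in B_X$ on every copy of $M$;
\item $e$, the projection onto the first summand $M$;
\item $b_\xi:M\to M^{(\lambda)}$, the inclusion of the $\xi$-th summand;
\item $b^k_\zeta:M^{(\lambda)}\to M$ for $k=0,1$, equal to $a^k_{\xi\zeta}$ on the $\xi$-th summand.
\end{itemize}
They generate a ring $R_X$ of size $\lambda$. Note that $b_\xi b^k_\zeta=e(a^k_{\xi\zeta})^+$, that $b_\xi$ commutes with every $a^+$, and that $b^1_\zeta$ commutes with every $\iota_2(a)^+$.

The ring $R_X$ is locally finite. Given finitely many generators, let $F\subseteq B_X$ be the finite unital ring generated by the relevant $a$ and $a^k_{\xi\zeta}$. Then all their products lie in the span of the finitely many elements
\[ f^+,\quad ef^+,\quad f^+b_\xi,\quad f^+b^k_\zeta g^+,\quad f^+b^k_\zeta g^+b_\xi\qquad(f,g\in F). \]
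So the group generated by the elementary $5\times5$ matrices $1+rE_{ij}$, $r\in R_X$, is locally finite. Let $h_X$ embed it into $H$, and let $\hat h_X(r)$ be the array $\langle h_X(1+rE_{ij})\rangle$. These arrays satisfy the hypotheses of Claim \ref{ring} with $\mathbf1=\hat h_X(1)$, and $\hat h_X$ preserves sums and products.

\medskip\noindent\emph{Stage B: one ring for many embeddings.}
For $i<\cf(\lambda)$, the $a\in A_X$ such that both arrays $\hat h_X(\iota_k(a)^+)$, $k=1,2$, lie in $H_i$ form a subring $A'_X$. Let
\[ S_X=\{\delta\in S^\rho_\theta:1,v_1,v_\delta,s_\delta,w_\delta\in A'_X\}. \]
Since $\cf(\lambda)<\rho$, we can choose $i=i_X$ such that every club of $\rho$ includes $C^*_\delta$ for some $\delta\in S_X$.

Take a regular $\sigma<\lambda$ with $\sigma\ge\rho+|H_i|$, and let
\[ \bar x_{X,\xi}=\bigl(\hat h_X(1),\hat h_X(e),\hat h_X(b_\xi),\hat h_X(b^0_\xi),\hat h_X(b^1_\xi)\bigr). \]
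There are at most $\sigma$ finite systems of equations over $H_i$. So we can choose $\xi_X<\sigma^+$ such that any such system satisfied by $\bar x_{X,\xi_X}$ is satisfied by $\bar x_{X,\xi}$ for unboundedly many $\xi<\sigma^+$.

As $2^\theta>\lambda$, there is $\mathcal X\subseteq\mathcal P(\theta)$ of size $\lambda^+$ on which the following are constant:
\[ i_X,\qquad\bar x_{X,\xi_X},\qquad\mathbf o=\hat h_X(eo^+),\qquad\varepsilon=\hat h_X(e(v_1\otimes v_1)^+). \]
For $X\in\mathcal X$ and $a\in A'_X$ put $\phi^k_X(a)=\hat h_X(e\,\iota_k(a)^+)$.

\begin{enumerate}
\item[$(*)_1$] Any two arrays $\phi^k_X(a)$, $\phi^l_{X'}(a')$ are compatible. If $k=1$ and $l=2$, their two products are equal.
\end{enumerate}
[Why? The array $y=\hat h_{X'}(\iota_l(a')^+)$ lies in $H_i$. It is compatible with the five arrays of $\bar x_{X',\xi_{X'}}=\bar x_{X,\xi_X}$. If $l=2$, it commutes multiplicatively with the third and the fifth. These are finitely many equations over $H_i$, so they hold for $\bar x_{X,\xi}$ for all $\xi$ in an unbounded subset of $\sigma^+$.

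By Claim \ref{ring}, $y$ and these tuples lie in one ring of compatible arrays. By the choice of the $a^0_{\xi\zeta}$, this ring contains $\phi^k_X(a)$. It also contains $\hat h_X(e)y=\phi^l_{X'}(a')$. If $k=1$, then $\phi^1_X(a)=\hat h_X(b_\xi)\hat h_X(b^1_\zeta)$ for some $\xi,\zeta$ in the unbounded set. So for $l=2$ it commutes with $y$, and it commutes with $\hat h_X(e)$.]

By Claim \ref{ring} again, $\mathbf o$ and all the $\phi^k_X(a)$ lie in one ring. Let $T_k$ be the subring generated by $\bigcup_{X\in\mathcal X}\phi^k_X[A'_X]$, and let $T$ be generated by $T_1\cup T_2$. The rings $T_1,T_2$ commute elementwise, and $|T|\le\lambda$. The unit of $T$ is $\hat h_X(e)$; we now denote it by $1$.

\medskip\noindent\emph{Stage C: an almost linear order.}
The element $\varepsilon=\phi^1_X(v_1)\phi^2_X(v_1)$ is a nonzero idempotent. Let $\bar T$ be the quotient of $T$ by a two-sided ideal that is maximal among those omitting $\varepsilon$. Every nonzero ideal of $\bar T$ contains $\varepsilon$.

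\begin{enumerate}
\item[$(*)_2$] If $a_k\in T_k$ and $a_1a_2=0$, then $a_1=0$ or $a_2=0$ in $\bar T$.
\end{enumerate}
[Why? As $T_1,T_2$ commute, $a_1Ta_2=0$. If both were nonzero in $\bar T$, then $\varepsilon=\varepsilon^2\in\bar Ta_1\bar Ta_2\bar T=0$.]

For $\alpha\in S_X$ write $v^k_{X,\alpha}=\phi^k_X(v_\alpha)$. If $\alpha<\alpha'$ are in $S_X$, then $v_1s_\alpha(v_\alpha+v_{\alpha'})s_\alpha=v_1$. Hence $v^k_{X,\alpha}\ne v^k_{X,\alpha'}$ in $\bar T$, for $k=1,2$. So the left ideals
\[ L_{X,\alpha}=\bar Tv^1_{X,\alpha}\qquad(\alpha\in S_X) \]
are strictly increasing in $\alpha$, and so are the right ideals $v^2_{X,\alpha}\bar T$. Let $\mathcal L$ be the set of all $L_{X,\alpha}$ with $X\in\mathcal X$ and $\alpha\in S_X$.

\begin{enumerate}
\item[$(*)_3$] If $L\in\mathcal L$ and $\alpha<\alpha'$ are in $S_X$, then $L_{X,\alpha}\subseteq L$ or $L\subseteq L_{X,\alpha'}$.
\end{enumerate}
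[Why? Let $(v^1,v^2)$ and $(u^1,u^2)$ be any two pairs of the form $(v^1_{X',\beta},v^2_{X',\beta})$. By the definition of $o$,
\[ v^1(1+v^2)=v^1(1+v^2)\mathbf o,\qquad \mathbf o(1+u^1)u^2=0. \]
Hence $v^1(1+u^1)\cdot(1+v^2)u^2=0$. By $(*)_2$, either $\bar Tv^1\subseteq\bar Tu^1$ or $u^2\bar T\subseteq v^2\bar T$. If $(*)_3$ failed for $L=\bar Tu^1$, applying this twice would give $v^2_{X,\alpha'}\bar T\subseteq u^2\bar T\subseteq v^2_{X,\alpha}\bar T$, which is false.]

\medskip\noindent\emph{Stage D: the contradiction.}
List $\mathcal L$ as $\langle L_\zeta:\zeta<\lambda\rangle$. For $X\in\mathcal X$ let $r_X(\zeta)$ be the least $\alpha\in S_X$ with $L_\zeta\subseteq L_{X,\alpha}$, if there is one. The range of $r_X$ is $S_X$. Let $\beta_X\le\lambda$ be least such that $r_X[\beta_X]$ is unbounded in $\rho$. Then $\cf(\beta_X)=\rho$.

Shrinking $\mathcal X$, assume $\beta_X=\beta$ is constant. For club many $\gamma<\rho$, the set $r_X[C_\beta(\gamma)]$ is an unbounded subset of the limit ordinal $\gamma$. Choose $\delta_X\in S_X$ such that all members of $C^*_{\delta_X}$ have this property.

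There are $X\ne X'$ in $\mathcal X$ with the same $\delta=\delta_X$, the same $L_{X,\delta}$, and the same $w=\phi^1_X(w_\delta)$. Say $j\in X'\setminus X$, and let $\gamma=C^*_\delta(j+1)$. Put
\[ J=\bigcup\{L_\zeta:\zeta<C_\beta(\gamma)\text{ and }L_\zeta\subseteq L_{X,\delta}\}. \]
The indices in this union are exactly the $\zeta<C_\beta(\gamma)$ in the domain of $r_X$. Their $r_X$-values are cofinal in $\gamma$, so $(*)_3$ gives the first equality below. The second follows in the same way.
\[ J=\bigcup_{\alpha\in S_X\cap\gamma}L_{X,\alpha}=\bigcup_{\alpha\in S_{X'}\cap\gamma}L_{X',\alpha}. \]
Choose $\alpha\in S_X$ and $\alpha'\in S_{X'}$ in the interval $(C^*_\delta(j),\gamma)$. Since $j\notin X$, in $A_X$ we have $v_\eta w_\delta=w_\delta v_\alpha$ for $\alpha\le\eta<\gamma$. Hence $Jw\subseteq L_{X,\alpha}$. Since $j\in X'$, similarly $J(1+w)\subseteq L_{X',\alpha'}$. So $J=L_{X,\alpha}+L_{X',\alpha'}$ is finitely generated. But $J$ is the union of a strictly increasing chain of left ideals with no last member. \qed

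\section{Successors of singulars: torsion groups}

In \S\S3.1--3.2, $\mu$ is a singular strong limit, $\kappa=\cf(\mu)$ and $\lambda=\mu^+$.

\subsection{Towers}

\begin{definition}
1) A \emph{tower} is a sequence $\langle N_\xi,E_\xi:\xi<\kappa^+\rangle$ such that:
\begin{enumerate}
\item[(a)] the $N_\xi$ are increasing elementary submodels of a large $(\mathcal H(\chi),\in)$, of size $\lambda$ and including $\lambda+1$, and $N_0$ contains the objects fixed beforehand;
\item[(b)] the $E_\xi$ are decreasing clubs of $\lambda$, and $E_{\xi+1}\subseteq\acc(E_\xi)$;
\item[(c)] $\langle E_\zeta:\zeta\le\xi\rangle\in N_{\xi+1}$.
\end{enumerate}
We put $N=\bigcup_\xi N_\xi$ and $E=\bigcap_\xi E_\xi$.

2) Let $\tau>\kappa^+$ be regular, and let $\mathcal G$ be a set of at most $\kappa^+$ functions $g:\lambda\to\lambda$ with $g(\gamma)\le\gamma$. Then $K(\delta,\tau,\mathcal G)$ is the least set that contains $\delta$, is closed under $\mathcal G$, and includes $C_\gamma$ for each of its members $\gamma$ of cofinality less than $\tau$. It has size less than $\tau$.
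\end{definition}

When building a tower we may choose $E_\xi$ inside any club that depends on $N_\xi$. If $x\in N$ and $|x|<\mu$, then all subsets of $x$ and all $\kappa$-sequences from $x$ belong to $N$, because $\mu$ is a strong limit.

\begin{claim}\label{lists}
Fix a tower. Let $\langle\tau_i:i<\kappa\rangle\in N$ be increasing regular cardinals above $\kappa^+$ with limit $\mu$.

1) There are an increasing sequence $\langle\delta_i:i<\kappa\rangle\in N$ and points $x_i\in E\cap(\delta_i,\delta_{i+1})$ such that $\cf(x_i)=\tau_i$ and every final segment of $E\cap x_i$ has size $\mu$.

2) Let $F_\xi$, $\xi<\kappa^+$, be closed sets containing every $x_i$, with $\langle F_\zeta:\zeta<\xi\rangle\in N$ for all $\xi<\kappa^+$. Let $\mathcal G\in N$ be a countable set of functions as above. Put
\[ K_i=K(\delta_{i+1},\tau_i,\mathcal G\cup\{d_{F_\xi}:\xi<\kappa^+\}),\qquad\gamma_i=\min(K_i\setminus x_i). \]
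Then $\gamma_i\in\bigcap_\xi F_\xi$. Moreover, there is $\langle A_i:i<\kappa\rangle\in N$ such that $\gamma_i\in A_i\subseteq(\delta_i,\delta_{i+1}]$ and $|A_i|<\tau_i\le\cf(\gamma)$ for all $\gamma\in A_i$. The set $A=\bigcup_iA_i$ is discrete.
\end{claim}

\begin{proof}
1) Let $\delta$ be the supremum of the first $\mu\cdot\mu$ members of $E$ (ordinal product). Then $\cf(\delta)=\kappa$. Recursively choose $\delta_i\in C_\delta$ above all earlier choices, and let $x_i$ be the supremum of the first $\mu\cdot\tau_i$ members of $E$ above $\delta_i$. Every $\kappa$-sequence from $C_\delta$ is in $N$.

2) If $\gamma_i>x_i$, then $K_i$ misses $[x_i,\gamma_i)$. So $\cf(\gamma_i)\ge\tau_i$ and $d_{F_\xi}(\gamma_i)=\gamma_i$, that is, $\gamma_i\in F_\xi$. The same conclusions are clear if $\gamma_i=x_i$.

Each $\gamma_i$ is generated using finitely many functions. So for some $\xi^*<\kappa^+$, each $\gamma_i$ belongs to the set $K'_i$ defined like $K_i$ but with $\xi<\xi^*$ only. The sequence of the $K'_i$ is in $N$. Let $A_i=\{\gamma\in K'_i:\gamma>\delta_i,\ \cf(\gamma)\ge\tau_i\}$.
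\end{proof}

\subsection{Traces on clubs}

\begin{claim}\label{trace}
Suppose $\kappa=\aleph_0$ and $H$ is an lf-universal torsion group with universe $\lambda$. Then there is $\mathcal P\subseteq\mathcal P(\lambda)$ of size at most $\lambda$ with the following property. For any bounded sets $Z_\nu\subseteq S^\lambda_{\aleph_0}$, $\nu<\lambda$, there is a club $E$ such that each $Z_\nu\cap E$ equals $B\cap E$ for some $B\in\mathcal P$.
\end{claim}

\begin{proof}
\emph{Stage A: the group.}
Given the sets $Z_\nu$, choose $\delta_\nu<\lambda$ with $Z_\nu\subseteq\delta_\nu$. Let $W$ have the basis $\{(\nu,\alpha,n):\nu,\alpha<\lambda,\ n<\omega\}$. The \emph{fibre} $(\nu,\alpha)$ is the span obtained by varying $n$. Define these operators on $W$:
\begin{itemize}
\item the projections $p_{<\beta},p_{\ge\beta}$ according to the second coordinate;
\item the projection $\pi_\nu$ onto first coordinate $\nu$, and the projection $q_m$ onto $n\ge m$;
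\item $g_{\epsilon,m}$, for $\epsilon<2$, which replaces $n$ by $n+1$ if $n<m$ and $n\equiv\epsilon\pmod2$, and kills the other basis vectors;
\item $y_{\nu,\gamma}$, for $\gamma\in S^\lambda_{\aleph_0}$, which acts as $g_{\epsilon,k(\alpha,\gamma)}$ on the fibre $(\nu,\alpha)$ for $\alpha<\gamma$, and as zero on the other fibres. Here $\epsilon=1$ if $\gamma\in Z_\nu$, and $\epsilon=0$ otherwise.
\end{itemize}

\begin{enumerate}
\item[$(*)_1$] The ring $R$ generated by these operators is locally finite.
\end{enumerate}
[Why? Fix finitely many generators. Let $m$ exceed the indices of the $q$'s and $g$'s among them, and all $k(\gamma,\gamma')$ for $\gamma<\gamma'$ occurring in the $y$'s. On a given fibre, all generators but at most one act as $0$, $q_{m'}$ or $g_{\epsilon',m'}$ with $m'\le m$. The exception, if any, acts as some $g_{\epsilon,k}$, whose square is zero.

Split the fibre into the parts $n<m^*$ and $n\ge m^*$, where $m^*\in\{m+1,m+2\}$ and $m^*\equiv\epsilon$. Both parts are invariant, and on the second only the exception can be non-scalar. So the ring induced on the fibre has dimension at most $(m+2)^2+2$. A finitely generated subring of a product of finite rings of bounded size is finite.]

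Let $\Sigma=\{q_m,g_{\epsilon,m}:m<\omega,\ \epsilon<2\}$. Let $\langle z_{\nu,i}:i<\mu\rangle$ list the ring generated by $\Sigma$, $\pi_\nu$ and the $y_{\nu,\gamma}$ with $\gamma<\delta_\nu$.

The sorts of our diagram are $U=\F$, $I=\F^{(\lambda)}$, three copies $P_0,P_1,P_2$ of $W$, and the products $W^\mu$ and $W^{\omega_1}$. For $z\in R$, let $z^{kl}$ be $z$ viewed as a map $P_k\to P_l$. The arrows are:
\begin{itemize}
\item $z^{01}$ and $z^{12}$ for $z\in R$, and $s=1^{20}$;
\item $c_\nu:U\to I$, the $\nu$-th basis vector;
\item $v^k_{\alpha,n}:I\to P_k$ for $k=0,2$, sending the $\nu$-th basis vector to $(\nu,\alpha,n)$;
\item the coordinate maps $e_i:W^\mu\to P_2$, and the maps $Y_\nu:P_1\to W^\mu$ defined by $Y_\nu e_i=z_{\nu,i}^{12}$;
\item the coordinate maps $x'_\zeta:W^{\omega_1}\to P_1$, and maps $x_\zeta:P_0\to W^{\omega_1}$, for $\zeta<\omega_1$.
\end{itemize}
Using Fact \ref{facts}(2), choose the $x_\zeta$ so that the composites $x_\zeta x'_{\zeta'}$ lie in $\{z^{01}:z\in\Sigma\}$, and exhaust this set as $\zeta,\zeta'$ range over any uncountable set.

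Every cycle passes through $P_0$, and the composites at $P_0$ lie in $R$. By Claim \ref{lf} the group is locally finite. Fix an embedding $h$ of it into $H$. Fix a club $E$ of ordinals that lie above all $h(e_i)$ and are reflecting, for every $m<\omega$, for the sequence whose $\alpha$-th term lists
\[ h(p^{01}_{<\alpha}),\quad h(p^{01}_{\ge\alpha}),\quad h(v^k_{\alpha,n})\quad(k=0,2;\ n<m). \]

\medskip\noindent\emph{Stage B: codes.}
The \emph{code} of $\nu$ consists of $\nu$, $\delta=\delta_\nu$, the sequence $\langle h(z^{01}):z\in\Sigma\rangle$, and the images of
\[ s,\quad1^{12},\quad\pi_\nu^{12},\quad c_\nu,\quad Y_\nu,\quad v^0_{\delta,0},\quad p^{01}_{\ge\delta}. \]
It determines every $h(v^k_{\delta,n})$, since these arrows are composites of $v^0_{\delta,0}$, $1^{12}$, $s$ and arrows $z^{01}$ with $z\in\Sigma$.

\begin{enumerate}
\item[$(*)_2$] Over all families $\langle Z_\nu:\nu<\lambda\rangle$, at most $\lambda$ codes occur.
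\end{enumerate}
[Why? Cover each $\beta<\lambda$ by an increasing sequence of subgroups $H_{\beta,n}$, $n<\omega$, of size less than $\mu$. Some $H_{\beta,n}$ contains $h(x_\zeta)$ and $h(x'_\zeta)$ for uncountably many $\zeta$. It then contains $h(z^{01})$ for all $z\in\Sigma$, and $|H_{\beta,n}|^{\aleph_0}<\mu$.]

\begin{enumerate}
\item[$(*)_3$] Suppose $\nu$ has the same code for two families $\langle Z^\ell_{\nu'}:\nu'<\lambda\rangle$, $\ell=1,2$, with embeddings $h_\ell$ and clubs $E^\ell$. Then $Z^1_\nu$ and $Z^2_\nu$ agree on $E^1\cap E^2$.
\end{enumerate}
This suffices: for each code, put into $\mathcal P$ the union of all sets $Z_\nu\cap E$ that have this code.

\medskip\noindent\emph{Stage C: proof of $(*)_3$.}
Suppose $\gamma\in E^1\cap E^2$ lies in $Z^2_\nu\setminus Z^1_\nu$. Then $\gamma<\delta=\delta_\nu$. Let $y_\ell$ be the operator $y_{\nu,\gamma}$ of the $\ell$-th diagram. So $y_1$ shifts even $n$, and $y_2$ shifts odd $n$. We show that
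\[ f=h_1(y_1^{02})\,h_1(s)\,h_2(y_2^{02})\,h_1(s) \]
has infinite order, which is impossible in $H$.

Fix $m<\omega$, and choose $\beta<\gamma$ with $k(\beta,\gamma)\ge m$. Let $g=g_{1,m}\pi_\nu$. The codes agree, so $h_1(g^{02})=h_2(g^{02})$. In the second diagram put $z=y_2+g$ and $z_*=(1+q_m)z$. Choose $i,j<\mu$ with $z^{12}=Y_\nu e_i$ and $z_*^{12}=Y_\nu e_j$. The operator $z_*$ vanishes on all fibres whose second coordinate is in $[\beta,\gamma)$. Hence for every $\alpha'\in(\beta,\gamma)$,
\begin{equation}\label{split}
z^{02}=q_m^{01}Y_\nu e_i+p^{01}_{<\beta}Y_\nu e_j+p^{01}_{\ge\alpha'}Y_\nu e_j.
\end{equation}

The elements $h_1(v^k_{\delta,n})=h_2(v^k_{\delta,n})$ commute with $h_2(e_i)$, $h_2(e_j)$ and $h_2(p^{01}_{<\beta})$, and these three are below $\gamma$. By reflection for $h_1$, choose $\alpha\in[\beta,\gamma)$ such that the elements
\[ h_1(v^k_{\alpha,n})\qquad(k=0,2;\ n<m) \]
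commute with the same three. They lie below $\gamma$ and commute with $h_1(p^{01}_{\ge\delta})=h_2(p^{01}_{\ge\delta})$. By reflection for $h_2$, they commute with $h_2(p^{01}_{\ge\alpha'})$ for some $\alpha'\in(\alpha,\gamma)$. They also commute with the common images of $q_m^{01}$ and $Y_\nu$.

By \eqref{split} they commute with $h_2(z^{02})$. So does $h_1(c_\nu)=h_2(c_\nu)$. Since $h_2(y_2^{02})=h_2(z^{02})h_1(g^{02})$, we obtain:
\begin{enumerate}
\item[$(*)_4$] conjugation by $h_2(y_2^{02})$ and by $h_1(g^{02})$ agree on the subgroup generated by the $h_1(c_\nu v^k_{\alpha,n})$, for $k=0,2$ and $n<m$.
\end{enumerate}

Identify the group generated by all $h_1(c_\nu v^k_{\alpha,n})$, $n<\omega$, with the sum of the fibres $(\nu,\alpha)$ of $P_0$ and $P_2$. For $x\in\{y_1^{02},g^{02},s\}$, conjugation by $h_1(x)$ is then the linear map $1+x$. Say that a vector has \emph{top} $n$ if its $P_0$-coordinate at $n$ is $1$ and all its coordinates above $n$ vanish.

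Let a vector have top $n<m$. If $n$ is even, $(1+y_1^{02})(1+s)$ sends it to a vector with top $n+1$. If $n$ is odd, $(1+g^{02})(1+s)$ does so. By $(*)_4$, conjugation by $f^r$ sends a vector with top $0$ to one with top $2r$, whenever $2r\le m$. So $f^r\ne1$ for $0<2r\le m$. As $f$ does not depend on $m$, it has infinite order.
\end{proof}

\begin{theorem}\label{tors}
If $\kappa=\aleph_0$ and $2^\mu>\lambda$, then no torsion group of cardinality $\lambda$ is lf-universal.
\end{theorem}

\begin{proof}
Otherwise take $\mathcal P$ from Claim \ref{trace}, and $\langle\tau_n:n<\omega\rangle$ from Fact \ref{facts}(4) with $\tau_0>\aleph_1$. Build a tower in which $E_\xi$ works, in the sense of Claim \ref{trace}, for all bounded subsets of $S^\lambda_{\aleph_0}$ in $N_\xi$. Apply Claim \ref{lists} with $F_\xi=E_\xi$ and $\mathcal G=\emptyset$.

In $N$ choose, for each $\gamma\in A_n$, pairwise disjoint stationary subsets $S_{\gamma,j}$ of $\gamma$, for $j<\tau_n$, included in $S^\lambda_{\aleph_0}\cap(\gamma^-,\gamma)$. For $B\in\mathcal P$ let $j_B(n)$ be the supremum of those $j$ such that, for some $\gamma\in A_n$, the set $B\cap\gamma$ agrees with $S_{\gamma,j}$ on a club of $\gamma$. Each $\gamma$ contributes at most one $j$, so $j_B(n)<\tau_n$.

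Choose $j^*\in N\cap\prod_n\tau_n$ eventually strictly above every $j_B$, and put
\[ Z=\bigcup\{S_{\gamma,j^*(n)}:n<\omega,\ \gamma\in A_n\}. \]
Then $Z\in N_\xi$ for some $\xi$, so $Z\cap E_\xi=B\cap E_\xi$ for some $B\in\mathcal P$. As $\gamma_n\in E\subseteq\acc(E_\xi)$, the set $E_\xi\cap\gamma_n$ is a club of $\gamma_n$. Thus $j_B(n)\ge j^*(n)$ for all $n$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{A}}\

Let $\lambda$ be as in Theorem \ref{A}, and suppose a torsion group of cardinality $\lambda$ is lf-universal. By Fact \ref{facts}(1), $\lambda<\lambda^{\aleph_0}$.

Suppose $\lambda$ is singular. It is not a strong limit, since otherwise $\lambda<\lambda^{\aleph_0}$ would give $\cf(\lambda)=\aleph_0$. So for some infinite $\theta<\lambda$ we have $2^\theta\ge\lambda$, and hence $2^\theta\ge\lambda^{\aleph_0}>\lambda$. This contradicts Theorem \ref{B}(c).

Suppose $\lambda$ is regular. Then $\mu^{\aleph_0}>\lambda$ for some infinite $\mu<\lambda$. By Theorem \ref{B}(b), $\lambda=\mu^+$ and $2^\theta\le\lambda$ for all $\theta<\mu$. By Theorem \ref{B}(a), $\mu>\aleph_0$. If $2^\theta\ge\mu$ for some $\theta<\mu$, then $\mu^{\aleph_0}\le2^\theta\le\lambda$, which is false. So $\mu$ is a strong limit, and $\cf(\mu)=\aleph_0$ because $\mu^{\aleph_0}>\mu$. This contradicts Theorem \ref{tors}. \qed

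\section{Successors of singulars: arbitrary groups}

It remains to prove Theorem \ref{B}(d),(e). Let $\lambda=\mu^+<2^\mu$ be as there, let $\kappa=\cf(\mu)$, and suppose $H$ is lf-universal with universe $\lambda$.

By Theorem \ref{B}(b), $2^{<\mu}\le\lambda$. If $2^\theta\ge\mu$ for some $\theta\in[\kappa,\mu)$, then $2^\theta=\lambda$, and so $2^\mu=(2^{<\mu})^\kappa=\lambda$. Hence $\mu$ is a strong limit, and \S3.1 applies. Also, if $\mu<\aleph_\mu$ then $\mu$ is not a limit of weakly inaccessibles. So by Fact \ref{facts}(2), one of the following holds:
\begin{enumerate}
\item[$(\alpha)$] $\theta\nrightarrow[\theta]^2_\theta$ for all large regular $\theta<\mu$;
\item[$(\beta)$] $\lambda$ has a non-reflecting stationary subset.
\end{enumerate}

\subsection{The bounding principle}

\begin{claim}\label{colour}
There is a family $\mathcal D$ of at most $\lambda$ pairs $(D,c)$, with $D$ discrete and $c:[D]^2\to\mu$, such that for every club $E$ some pair satisfies $c[[D\cap E]^2]=\mu$.
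\end{claim}

\begin{proof}
Fix increasing successors of regular cardinals $\tau_i>\kappa^+$, $i<\kappa$, with limit $\mu$.

\emph{Case $(\alpha)$.} Take $\tau_0$ so large that $(\alpha)$ applies from $\tau_0$ on. If the claim fails, build a tower such that no pair in $N_\xi$ succeeds for $E_\xi$. Take $\delta_i,x_i$ from Claim \ref{lists}(1).

In $N$, cover $\sup_i\delta_i$ by closed sets $u_j$, $j<\kappa$, of size less than $\mu$. As $\cf(x_i)>\kappa$, some $u=u_{j(i)}$ is cofinal in $x_i$. Let $\mathcal J_i$ be the set of intervals $(\sup(u\cap\beta),\beta]$, with $\beta\in u$, that are included in $(\delta_i,\delta_{i+1}]$. These intervals are pairwise disjoint, and $\langle\mathcal J_i:i<\kappa\rangle\in N$.

Final segments of $E\cap x_i$ are larger than $u$. So the intervals of $\mathcal J_i$ that meet $E$ occur cofinally below $x_i$. For each such $J$, the ordinal $\max(J\cap E_\xi)$ is eventually constant in $\xi$, and then it lies in $E$. Since $\cf(x_i)>\kappa^+$, there is a single $\xi^*<\kappa^+$ such that the discrete set
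\[ D=\Bigl\{\max(J\cap E_{\xi^*}):J\in\bigcup_i\mathcal J_i,\ J\cap E_{\xi^*}\ne\emptyset\Bigr\}\in N \]
satisfies $x_i\in\acc(D\cap E)$ for all $i$.

Apply Claim \ref{lists}(2) with $F_\xi=\acc(D\cap E_\xi)$ and $\mathcal G=\emptyset$. For $\gamma\in A$ and $\alpha,\alpha'\in D\cap(\sup(A\cap\gamma),\gamma)$ put
\[ c(\{\alpha,\alpha'\})=c_{\cf(\gamma)}(\{\otp(C_\gamma\cap\alpha),\otp(C_\gamma\cap\alpha')\}) \]
when the two order types differ. Give all other pairs colour $0$. Then $(D,c)\in N_\xi$ for some $\xi$. As $D\cap E_\xi$ is unbounded in $\gamma_i$, it realizes all colours below $\tau_i$, for every $i$. This contradicts the choice of $E_\xi$.

\emph{Case $(\beta)$.} Let $S$ be a non-reflecting stationary set of limit ordinals, partitioned into stationary sets $S_j$, $j<\mu$.

By induction on $\delta<\lambda$, the set $S\cap\delta$ is a union of discrete sets $D_{\delta,n}$, $n<\omega$. At a successor step add at most one singleton. At a limit step take a closed cofinal subset of $\delta$ disjoint from $S$, and combine the decompositions of the gaps that it leaves.

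Consider $\delta\in S^\lambda_\kappa$, an increasing sequence $\langle\delta_i:i<\kappa\rangle$ from $C_\delta$, and a function $n:\kappa\to\omega$. There are $\lambda$ such choices. Each gives the discrete set $D=\bigcup_i\bigl(D_{\delta,n(i)}\cap(\delta_i,\delta_{i+1})\bigr)$. If $\alpha\in S_j$ and $\alpha'\in S_{j'}$ lie in its $i$-th part and $j\ne j'$ are below $\tau_i$, give the pair the colour $c_{\tau_i}(\{j,j'\})$. Other pairs get colour $0$.

Given a club $E$, choose $\delta$ and the $\delta_i$ so that every $(\delta_i,\delta_{i+1})$ meets every $E\cap S_j$. Choose $n(i)$ so that $D_{\delta,n(i)}$ meets $E\cap S_j$ in this interval for $\tau_i$ many $j<\tau_i$. The resulting pair succeeds for $E$.
\end{proof}

Let $\mathcal Q$ be the family from Conclusion \ref{decode}.

\begin{claim}\label{bound}
Let $\mathcal F$ be a family of at most $\lambda$ regressive functions with discrete domains. There is a club $E$ such that for each $f\in\mathcal F$, some $Q\in\mathcal Q$ satisfies $f(\gamma)<Q(\gamma)<\gamma$ for all $\gamma\in E\cap\operatorname{dom}(f)$.
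\end{claim}

\begin{proof}
Take sorts $U=\F$, $X=\F^{(\mu)}$, $X'=\F^\mu$, $U'=\F$, with frames over $(U,X)$, $(X,X')$ and $(X',U')$. Let $e_i:U\to X$ be the basis vectors and $e'_j:X'\to U'$ the coordinates. A map $a:X\to X'$ is specified by an arbitrary matrix of entries $e_iae'_j\in\F$.

For $(D,c)\in\mathcal D$ fix an injection $\iota:D\to\mu$. For $\beta<\lambda$ list the elements of $H$ that are $\le\beta$ as $\langle z_{\beta,j}:j<\mu\rangle$. A \emph{prediction} is a tuple $\mathbf p=(D,c,Q_0,Q_1)$ with $(D,c)\in\mathcal D$ and $Q_0,Q_1\in\mathcal Q$. For each $\mathbf p$ and $\beta$ choose $a=a_{\mathbf p,\beta}:X\to X'$ such that, for $\gamma<\gamma'$ in $D$,
\begin{equation}\label{diag}
e_{\iota(\gamma)}\,a\,e'_{\iota(\gamma')}\ne0\iff[[Q_0(\gamma),z_{\beta,c(\{\gamma,\gamma'\})}],Q_1(\gamma')]=1_H.
\end{equation}
Besides the frames, take as arrows all $\hat e_i$, $\hat e'_j$, $\hat a_{\mathbf p,\beta}$, and the maps $\hat w$ for the step functions $w$ of
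\[ \gamma\mapsto e_{\iota(\gamma)},\qquad\gamma\mapsto e'_{\iota(\gamma)},\qquad\gamma\mapsto a_{\mathbf p,f(\gamma)}\quad(f\in\mathcal F). \]
There are $\lambda$ arrows and no cycles. Let $h$ embed the group into $H$.

By Claim \ref{colour} and Conclusion \ref{decode}, there is a prediction $\mathbf p$ such that $c$ takes every value on the pairs from
\[ \{\gamma\in D:Q_0(\gamma)=h(e_{\iota(\gamma)})\text{ and }Q_1(\gamma)=h(e'_{\iota(\gamma)})\}. \]
Then $h(a_{\mathbf p,\beta})>\beta$ for all $\beta$. Indeed, suppose $h(a_{\mathbf p,\beta})=z_{\beta,j}$, and take a pair of colour $j$ from this set. The commutator in \eqref{diag} is then $h(e_{\iota(\gamma)}a_{\mathbf p,\beta}e'_{\iota(\gamma')})$, which contradicts \eqref{diag}.

Let $E$ be a club of ordinals that are reflecting for the frame over $(X,X')$ and closed under $\beta\mapsto h(\hat a_{\mathbf p,\beta})$. For $f\in\mathcal F$, Conclusion \ref{decode} gives $Q\in\mathcal Q$ with $Q(\gamma)=h(a_{\mathbf p,f(\gamma)})<\gamma$ on $E\cap\operatorname{dom}(f)$.
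\end{proof}

\subsection{Proof of Theorem \ref{B}(d),(e)}\

Build a tower with $\mathcal Q\in N_0$ in which $E_\xi$ satisfies Claim \ref{bound} for all regressive functions in $N_\xi$ with discrete domain.

\medskip\noindent\emph{Case 1: $\kappa>\aleph_0$.}
\begin{enumerate}
\item[$(*)_1$] If $A\in N$ is discrete and $A\subseteq E$, then for every regressive $f$ on $A$, some $Q\in\mathcal Q$ satisfies $f(\gamma)<Q(\gamma)<\gamma$ on $A$.
\end{enumerate}
[Why? Otherwise, by elementarity, there is a counterexample $f$ in some $N_\xi$. But $A\subseteq E_\xi$.]

\begin{enumerate}
\item[$(*)_2$] Every $X\in[E]^\kappa$ has a subset of size $\kappa$ that belongs to $N$.
\end{enumerate}
[Why? We define sets $K_n\in N$ of size at most $\kappa$, starting from $K_0=\{\sup X\}$. Given $K_n$, the set $A=\{\gamma\in K_n\cap E:\cf(\gamma)>\kappa\}$ is discrete and belongs to $N$. Take $Q$ from $(*)_1$ for $f(\gamma)=\sup(X\cap\gamma)$, and put
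\[ K_{n+1}=K_n\cup Q[A]\cup d_E[K_n]\cup\bigcup\{C_\gamma:\gamma\in K_n,\ \cf(\gamma)\le\kappa\}. \]
This set is in $N$, because $d_E$ agrees with $d_{E_\xi}$ on $K_n$ for large $\xi$.

Let $x\in X\setminus K_n$ and $\gamma=\min(K_n\setminus x)$. Either $\gamma\notin E$, or $\cf(\gamma)\le\kappa$, or $\gamma\in A$. In each case $K_{n+1}$ meets $[x,\gamma)$. So $X\subseteq\bigcup_nK_n$. As $\kappa$ is regular and uncountable, some $X\cap K_n$ has size $\kappa$, and it belongs to $N$.]

Since $\mu^{<\kappa}=\mu$, the branches of the tree ${}^{<\kappa}\mu$ give $\mu^\kappa=2^\mu$ members of $[E]^\kappa$ with pairwise intersections of size less than $\kappa$. By $(*)_2$, $2^\mu\le|N|=\lambda$, a contradiction.

\medskip\noindent\emph{Case 2: $\kappa=\aleph_0$ and $\mu<\aleph_\mu$.}
Let $\mathfrak a$ be a final segment of the regular cardinals below $\mu$ with $|\mathfrak a|<\min\mathfrak a$. In $N$ choose $\mathfrak b$ and a cofinal $\Phi\subseteq\prod\mathfrak b$ of size at most $\lambda$ as in Fact \ref{facts}(5), and $\langle\tau_n:n<\omega\rangle$ as in Fact \ref{facts}(4). Only finitely many $\tau_n$ can lie in $\mathfrak b$. So assume that all $\tau_n$ lie in $\mathfrak a\setminus\mathfrak b$ and exceed $\aleph_1$. Take $\delta_n,x_n$ from Claim \ref{lists}(1).

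For $\phi\in\Phi$ let $g_\phi(\gamma)=C_\gamma(\phi(\cf(\gamma)))$ if $\cf(\gamma)\in\mathfrak b$, and $g_\phi(\gamma)=0$ otherwise. We choose $\phi_\varepsilon\in\Phi$ by recursion on $\varepsilon<\omega_1$. Put
\[ K^\varepsilon_n=K\bigl(\delta_{n+1},\tau_n,\{d_{E_\xi}:\xi<\omega_1\}\cup\{g_{\phi_\zeta}:\zeta<\varepsilon\}\bigr). \]
We require that $g_{\phi_\varepsilon}(\gamma)\ge x_n$ whenever $\gamma\in K^\varepsilon_n$, $\gamma>x_n$ and $\tau_n\le\cf(\gamma)\in\mathfrak b$. This is possible, since for each $\theta\in\mathfrak b$ it imposes fewer than $\theta$ lower bounds on $\phi_\varepsilon(\theta)$.

Fix in $N$ an enumeration of $\Phi$ of length at most $\lambda$. The indices of the $\phi_\varepsilon$ are bounded in $\lambda$, so they are covered by countably many sets from $N$ of size less than $\mu$. Hence there are $\varepsilon_0<\varepsilon_1<\cdots$ such that $\mathcal G=\{g_{\phi_{\varepsilon_k}}:k<\omega\}$ belongs to $N$.

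Apply Claim \ref{lists}(2) with this $\mathcal G$ and $F_\xi=E_\xi$. We obtain $\gamma_n\in A_n\cap E$.
\begin{enumerate}
\item[$(*)_3$] $\cf(\gamma_n)\notin\mathfrak b$.
\end{enumerate}
[Why? This is clear if $\gamma_n=x_n$. Otherwise, $\gamma_n\in K_n^{\varepsilon_k}$ for some $k$. If $\cf(\gamma_n)\in\mathfrak b$, then $g_{\phi_{\varepsilon_k}}(\gamma_n)$ is a member of $K_n$ in $[x_n,\gamma_n)$, against the choice of $\gamma_n$.]

Let $A'=\{\gamma\in\bigcup_nA_n:\cf(\gamma)\notin\mathfrak b\}\in N$. For each $\theta\in\mathfrak a\setminus\mathfrak b$, fewer than $\theta$ members of $A'$ have cofinality $\theta$. So for $Q\in\mathcal Q$,
\[ \psi_Q(\theta)=\sup\{\otp(C_\gamma\cap Q(\gamma)):\gamma\in A',\ \cf(\gamma)=\theta,\ Q(\gamma)<\gamma\} \]
defines a member of $\prod(\mathfrak a\setminus\mathfrak b)$. Choose $\psi\in N$ in this product, eventually strictly above every $\psi_Q$.

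The function $f(\gamma)=C_\gamma(\psi(\cf(\gamma)))$ on $A'$ belongs to some $N_\xi$. So there is $Q\in\mathcal Q$ with $f(\gamma_n)<Q(\gamma_n)<\gamma_n$ for all $n$. Then $\psi_Q(\cf(\gamma_n))>\psi(\cf(\gamma_n))$ for all $n$. Since $\cf(\gamma_n)\ge\tau_n$ tends to $\mu$, this contradicts the choice of $\psi$. \qed

\end{document}
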